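# Typing in Elementary Affine Logic by comparing levels

Claude

*Autonomous unpublished manuscript*

**Abstract**

Baillot and Terui proved that type inference in $EAL^\star$, propositional Elementary Affine Logic without sharing, takes polynomial time once a simple type derivation is given. We give a short, self-contained proof. The type of each subterm is recorded with one extra $!$ for every box around it. All constraints then take the form $p\le q$ or $p<q$, and solving them amounts to looking for a cycle in a graph. The proof needs no auxiliary term calculus, no normalization of derivations and no linear programming. It also shows that $EAL^\star$ typability of an *untyped* term is decidable in quadratic time.

## 1 Introduction

Elementary Affine Logic (EAL, [Gir98, Asp98]) restricts the modality $!$ so that proofs normalize in elementary time. Used as a type system for lambda-calculus, it certifies that a term can be evaluated by the abstract part of Lamping's algorithm. To type a term one has to decide where to use the promotion rule, that is, where to put *boxes*.

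This problem was shown decidable in [CM01, CRdR03]. Baillot and Terui [BT04] then solved it in time polynomial in the size of the term and of its simple type assignment (their Theorems 11 and 14). Their proof has four stages:

1. derivations are brought to a restricted form;
2. they are encoded by *pseudo-terms* with explicit box doors, characterized by bracketing conditions;
3. doors and modalities are counted by parameters, subject to linear inequations;
4. the inequations are solved by linear programming over $\mathbb Q$, and the solution is rescaled.

A separate argument on unifiers, adapted from [Bai04], shows that it is enough to decorate the principal type. The later extension to Dual Light Affine Logic [ABT07] also relies on pseudo-terms and linear constraints.

**Contribution.** We prove the same theorem without these stages. A subterm of type $A$ inside $n$ boxes is given the formula $!^nA$. This formula does not change when a door is crossed, so doors need not be represented. Moreover, the depth of an abstraction or application can be read off its function type. The only unknowns left are the numbers of leading $!$'s, which we call *levels*. As a result:

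- typability is characterized on the lambda-term itself, by one induction in each direction;
- the constraints only compare two levels, and they do not depend on the given simple types.

The second point makes the statement on principal types immediate. It also gives a decision procedure in time $O(|M|^2)$ for an untyped term $M$, whereas the bound of [BT04] can be exponential in $|M|$.

Several ingredients come from earlier work. Our scope and contraction conditions are counterparts of those in [BT04], and the last case in the proof of Theorem 1 cuts out a box as their Boxing Lemma does. Coppola and Martini [CM03] use levels along the path from a binder to its variable in their soundness proof. Integer indices on formulas appear in [GMM98, BM10]. The treatment of simple types by equations and unification on a graph is standard [Wan87, PW78], as is the graph method for difference constraints. A bound polynomial in the untyped term is proved in [CDR08] for a different, call-by-value system, and is proposed in [ABT07] as future work for propositional Dual Light Affine Logic. We do not know of an earlier such bound for $EAL^\star$.

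**Outline.** Section 2 recalls the type system. Section 3 characterizes its judgements (Theorem 1). Section 4 derives the decoration algorithm (Theorem 4) and type inference (Theorem 5).

**Notations.** Application is written $(v)w$, the size of $M$ is $|M|$, and its set of free variables is $FV(M)$. Bound variables are named apart from each other and from free ones. *Subterm* means occurrence of a subterm. A term is *compound* if it is not a variable. A variable is *repeated* if it has at least two occurrences, its binder not being counted. Running times refer to the unit-cost RAM.

## 2 Typing lambda-terms in EAL

Formulas are given by
$$A,B ::= \alpha \mid A\multimap B \mid\ !A .$$
The *level* $\ell(A)$ is the number of $!$'s at the front of $A$. The simple type $A^-$ is obtained by erasing every $!$ and replacing $\multimap$ by $\to$. We call $A$ a *decoration* of $A^-$. The typing rules are in Figure 1, where commas denote disjoint unions and $k$ may be $0$ in (prom).

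$$\frac{}{x:A\vdash x:A}\ \text{(var)}\qquad \frac{\Gamma\vdash M:B}{\Gamma,x:A\vdash M:B}\ \text{(weak)}$$

$$\frac{\Gamma_1\vdash M_1:A\multimap B\quad \Gamma_2\vdash M_2:A}{\Gamma_1,\Gamma_2\vdash (M_1)M_2:B}\ \text{(appl)}\qquad \frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\multimap B}\ \text{(abst)}$$

$$\frac{\Gamma_1\vdash M_1:\,!A_1\ \cdots\ \Gamma_k\vdash M_k:\,!A_k\qquad x_1:A_1,\dots,x_k:A_k\vdash N:B}{\Gamma_1,\dots,\Gamma_k\vdash N[M_i/x_i]:\,!B}\ \text{(prom)}$$

$$\frac{x_1:\,!A,\dots,x_k:\,!A,\Delta\vdash M:B}{x:\,!A,\Delta\vdash M[x/x_1,\dots,x/x_k]:B}\ \text{(contr)}$$

Figure 1: The rules of $EAL^\star$.

**Definition 1** *A judgement is* valid *in $EAL^\star$ if it has a derivation in which each (contr) either is immediately followed by (abst) on the contracted variable, or belongs to a sequence of contractions ending the derivation.*

The wording of [BT04] speaks of a single last rule. We allow one final contraction per free variable, as their Theorem 7 requires. For the literal reading, just add to all our criteria the test that at most one free variable is repeated.

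Only (contr) creates a repeated free variable, and unless it is in the final sequence, this variable is bound at once. Hence *no free variable is repeated in a premise of (prom)*. This is the only consequence of the restriction that we will use.

## 3 Stratified typings and box reconstruction

### 3.1 Stratified typings

The *nodes* of a term $M$ are its compound subterms and its variables, free or bound. All occurrences of a variable stand for the same node. Each compound subterm $u$ has a *triple* of nodes, listing a function, its argument and its result:
$$(u,x,v)\ \text{ if } u=\lambda x.v,\qquad\qquad (v,w,u)\ \text{ if } u=(v)w .$$
A simple type derivation for $M$ amounts to a *simple typing*: a map $\theta$ from nodes to simple types such that $\theta(a)=\theta(b)\to\theta(c)$ for every triple $(a,b,c)$.

Any map $L$ from nodes to $\mathbb N$ determines *depths* as follows:

- a compound subterm $u$ with triple $(a,b,c)$ has depth $d(u)=L(a)$;
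- a variable $x$ bound by $\lambda x.v$ has depth $d(x)=d(\lambda x.v)$;
- a free variable $x$ of $M$ has depth $d(x)=0$.

**Definition 2** *A* stratified typing *of $M$ is a map $\sigma$ from nodes to formulas that satisfies the following conditions, where $L=\ell\circ\sigma$.*

- **(T)** *Typing: for every triple $(a,b,c)$ there are $n,B,C$ such that*
$$\sigma(a)=\,!^n(B\multimap C),\qquad \sigma(b)=\,!^nB,\qquad \sigma(c)=\,!^nC .$$
- **(S)** *Scope: $d(x)\le d(u)$ whenever $u$ is a compound subterm and $x\in FV(u)$.*
- **(C)** *Contraction: $d(x)<L(x)$ whenever $x$ is repeated.*

The number $n$ in (T) is the depth of the subterm to which the triple belongs. Think of it as the number of boxes around that abstraction or application.

Two operations clearly preserve stratified typings. One is *restriction* to a subterm: the variables that become free get depth $0$, which only weakens (S) and (C). The other is *splitting* a free variable into one fresh variable per occurrence, all with the same formula.

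### 3.2 Box reconstruction

**Theorem 1** *Let $\Gamma$ declare all the free variables of $M$. Then $\Gamma\vdash M:A$ is valid if and only if $M$ has a stratified typing $\sigma$ with $\sigma(M)=A$ and $\sigma(x)=\Gamma(x)$ for all $x\in FV(M)$.*

*Proof.* **Only if.** We use induction on the derivation. The rules (var) and (weak) are immediate.

For (appl) and (abst), keep the typings of the premises and give the new node the type in the conclusion. For (abst), also give the bound variable its declared type. The new node has depth $0$, and no other depth changes. The variables free in the new node have depth $0$, so (S) holds. No variable gains an occurrence, so (C) holds.

For (contr), merge the contracted variables. The resulting variable has depth $0$ and positive level, as (C) demands.

For (prom), keep the typings of the $M_i$, and put a $!$ in front of every formula in the typing of $N$. Now $x_i$ and $M_i$ both carry $!A_i$, so the typings combine into a map on the nodes of $N[M_i/x_i]$. This map satisfies (T) and gives $!B$ to the root. Each $x_i$ occurs at most once in $N$, so nothing is copied and no free variable of the conclusion is repeated. Thus (S) and (C) need checking only for bound variables. Since substitution avoids capture, each such inequality comes from a single premise. Its two sides are unchanged if that premise is an $M_i$, and both increase by $1$ if it is $N$.

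**If.** Suppose first that no free variable of $M$ is repeated. We derive $M:\sigma(M)$ in the context given by $\sigma$ on $FV(M)$, using (contr) only just before (abst) on the same variable. The induction is on the *weight* $\sum_u(1+d(u))$, where $u$ ranges over the compound subterms of $M$.

- *$M$ is a variable.* Use (var).

- *$M=(v)w$ has depth $0$.* By (T), $\sigma(v)=\sigma(w)\multimap\sigma(M)$. Apply the induction hypothesis to $v$ and $w$, which share no free variable, and use (appl).

- *$M=\lambda x.v$ has depth $0$.* By (T), $\sigma(M)=\sigma(x)\multimap\sigma(v)$. Apply the induction hypothesis to $v$, after splitting $x$ if it is repeated. In that case $\sigma(x)$ begins with $!$ by (C), so (contr) restores $x$. If $x$ does not occur, introduce it by (weak). Conclude by (abst).

- *$M$ is compound and has positive depth.* Descend from the root along every branch, stopping at compound subterms of depth $0$ and at occurrences of free variables of $M$. Let $M_1,\dots,M_k$ be the subterms where we stop. Let $N$ be the result of replacing them by distinct fresh variables $x_1,\dots,x_k$, and give $x_i$ the formula $\sigma(M_i)$.

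  All compound nodes of $N$ have positive depth, and hence so do the variables bound in $N$. By (S), none of these variables occurs in an $M_i$. Therefore $M=N[M_i/x_i]$ without capture, $FV(N)=\{x_1,\dots,x_k\}$, and $FV(M)$ is the disjoint union of the $FV(M_i)$.

  Every node of $N$ lies in the triple of a compound node of $N$, so by (T) its formula begins with $!$. Remove this $!$ at every node. The result is a stratified typing of $N$. Indeed, (T) holds with $n-1$ in place of $n$. For a bound variable, both sides of (S) and (C) decrease by $1$. The free variables $x_i$ have depth $0$ and are not repeated.

  The terms $N,M_1,\dots,M_k$ have smaller weight than $M$. Apply the induction hypothesis to them and conclude by (prom).

For an arbitrary $M$, split its repeated free variables and apply the above. Add the unused declarations of $\Gamma$ by (weak). Finally restore the split variables by (contr), as (C) allows. ∎

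## 4 A decoration algorithm by levels

### 4.1 Decorations and levels

**Problem 1 (decoration)** *Given a simple type derivation of $x_1:T_1,\dots,x_k:T_k\vdash M:T$, decide whether there are decorations $A_i$ of $T_i$ and $A$ of $T$ for which $x_1:A_1,\dots,x_k:A_k\vdash M:A$ is valid, and if so find some.*

Let $\sim$ be the least equivalence relation on the nodes of $M$ such that, for all triples $(a,b,c)$ and $(a',b',c')$,
$$a\sim a'\quad\Longrightarrow\quad b\sim b'\ \text{ and }\ c\sim c' .$$
In a simple or stratified typing, the value at $a$ determines the values at $b$ and $c$. So *every such typing is constant on the classes of $\sim$*.

If a class contains the first node of a triple $(a,b,c)$, we call the classes of $b$ and $c$ its left and right *successors*. By the definition of $\sim$, they do not depend on the choice of the triple. A class without successors is a *leaf*.

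The system $\mathcal C(M)$ has one unknown in $\mathbb N$ for each class. Writing $L(a)$ for the unknown of the class of $a$, its constraints are:

- $L(a)\le L(b)$ and $L(a)\le L(c)$, for every triple $(a,b,c)$;
- the inequalities (S) and (C).

Each constraint has the form $p\le q$ or $p<q$, where $q$ is an unknown and $p$ is an unknown or $0$.

**Proposition 2**

1. *If $\sigma$ is a stratified typing of $M$, then $\sigma^-$ is a simple typing and $\ell\circ\sigma$ is a solution of $\mathcal C(M)$.*
2. *If $\theta$ is any simple typing of $M$ and $L$ is any solution of $\mathcal C(M)$, then there is a stratified typing $\sigma$ with $\sigma^-=\theta$ and $\ell\circ\sigma=L$.*

*Proof.* Part 1 follows from Definition 2, since $\sigma$ is constant on classes.

For part 2, we define for each class a decoration $K(a)$ of $\theta(a)$ of level $0$, by induction on the size of $\theta(a)$. At a leaf take any such decoration, for instance the one with no $!$. Otherwise take a triple $(a,b,c)$ with $a$ in the class, and put
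$$K(a)\;=\;!^{L(b)-L(a)}K(b)\ \multimap\ !^{L(c)-L(a)}K(c). \tag{$*$}$$
The exponents are nonnegative because $L$ is a solution. Let $\sigma(a)=\,!^{L(a)}K(a)$. Then (T) holds with $n=L(a)$, while (S) and (C) are part of $\mathcal C(M)$. ∎

Equation $(*)$ is just (T) rewritten. So, as $L$ and the choices at the leaves vary, this construction yields *all* the stratified typings that erase to $\theta$.

### 4.2 Solving the constraints

**Lemma 3** *In time $O(|M|^2)$ one can compute $\sim$ and $\mathcal C(M)$, decide whether $\mathcal C(M)$ has a solution, and if so find one with values at most $|M|$.*

*Proof.* Let $n=|M|$. There are $O(n)$ nodes and triples.

We compute $\sim$ by the usual unification procedure. Start from singleton classes, and file each triple under the class of its first node. Whenever a class holds two triples $(a,b,c)$ and $(a',b',c')$, discard one of them. Then merge the classes of $b$ and $b'$, and those of $c$ and $c'$. Every merge is forced, and the final partition has the required closure property. There are $O(n)$ such steps, each taking time $O(n)$. Walking from each variable occurrence up to its binder, or to the root, lists the $O(n^2)$ instances of (S).

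Now form a directed graph whose vertices are the unknowns and $0$. Draw an edge from $p$ to $q$ of length $0$ for each constraint $p\le q$, and of length $1$ for each constraint $p<q$. If an edge of length $1$ lies on a cycle, there is no solution. Otherwise, assign to each vertex the greatest length of a path ending there. This value is at most $n$, since there are at most $n$ edges of length $1$ and no path uses one twice. The vertex $0$ gets the value $0$, since no edge enters it. All constraints are then satisfied.

Both the test and the values take time linear in the size of the graph. Compute the strongly connected components [Tar72], check that none contains an edge of length $1$, and process them in topological order. ∎

Let $\Theta$ be the assignment of simple types to the declared and bound variables in the given derivation, and let $|\Theta|$ be the total size of these types.

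**Theorem 4** *The decoration problem has a positive answer if and only if $\mathcal C(M)$ has a solution. This is decidable in time $O(|M|^2)$. When the answer is positive, the decorations and an $EAL^\star$ derivation can be computed in time polynomial in $|M|+|\Theta|$.*

*Proof.* A valid judgement gives a solution, by Theorem 1 and Proposition 2(1). Conversely, apply Proposition 2(2) to a solution and to the simple typing $\theta$ of the given derivation. Theorem 1 then gives a valid decoration, in which the unused declarations are decorated without any $!$. Lemma 3 provides the decision procedure.

It remains to bound the cost of the construction. By induction on subterms, each $\theta(a)$ has size at most $|M|(|\Theta|+1)$. Take the solution of Lemma 3 and put no $!$ in $K$ at the leaves. Then each $\sigma(a)$ is $\theta(a)$ with at most $|M|$ modalities at each position, and $(*)$ computes it in polynomial time.

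The proof of Theorem 1 builds the derivation recursively. Each call on a compound term takes polynomial time and replaces the term by terms of smaller *total* weight. The initial weight is at most $|M|(|M|+1)$, so this also bounds the number of such calls. ∎

### 4.3 Type inference

**Theorem 5** *An untyped term $M$ is typable in $EAL^\star$ if and only if the successor relation on its classes is acyclic and $\mathcal C(M)$ has a solution. This is decidable in time $O(|M|^2)$. If $M$ is typable, then every simple type judgement for $M$, in particular the principal one, has a valid decoration.*

*Proof.* The term $M$ has a simple typing if and only if the successor relation is acyclic. In one direction, the size of a simple type decreases from a class to its successors. In the other, give distinct type variables to the leaves and extend by $\theta(a)=\theta(b)\to\theta(c)$. This typing is principal, since every simple typing is determined from its values at the leaves by the same equation.

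The equivalence now follows from Theorem 1 and Proposition 2. The time bound follows from Lemma 3 and a linear-time test for acyclicity. The last assertion follows from Theorem 4, because $\mathcal C(M)$ depends on $M$ only. ∎

For principal types, the last assertion was known from [CRdR03, CM03] and is Proposition 15 of [BT04].

The algorithm also produces a typing within the quadratic bound: by $(*)$, the successor graph labelled by $L$ represents $\sigma$ in shared form. Writing the types out in full takes time polynomial in the sizes of $M$ and of its principal assignment, by Theorem 4.

## 5 Conclusion

A term is typable in $EAL^\star$ exactly when it is simply typable and no cycle of its level constraints contains a strict inequality. Boxes are recovered afterwards by removing one $!$ at a time. This proves the theorem of Baillot and Terui using only unification and strongly connected components, and removes the size of the simple types from the cost of deciding typability. We have not considered sharing, quantifiers or the light logics.

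## References

[ABT07] V. Atassi, P. Baillot, and K. Terui. Verification of Ptime reducibility for system F terms: type inference in Dual Light Affine Logic. *Logical Methods in Computer Science*, 3(4:10), 2007.

[Asp98] A. Asperti. Light affine logic. In *Proceedings LICS'98*, 1998.

[Bai04] P. Baillot. Type inference for light affine logic via constraints on words. *Theoretical Computer Science*, 328, 2004.

[BM10] P. Baillot and D. Mazza. Linear logic by levels and bounded time complexity. *Theoretical Computer Science*, 411, 2010. arXiv:0801.1253.

[BT04] P. Baillot and K. Terui. A feasible algorithm for typing in Elementary Affine Logic. arXiv:cs/0412028, 2004. Conference version in *Proceedings TLCA'05*. Statement numbers refer to the 2004 text.

[CDR08] P. Coppola, U. Dal Lago, and S. Ronchi Della Rocca. Light logics and the call-by-value lambda calculus. *Logical Methods in Computer Science*, 4(4:5), 2008.

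[CM01] P. Coppola and S. Martini. Typing lambda-terms in elementary logic with linear constraints. In *Proceedings TLCA'01*, LNCS 2044, 2001.

[CM03] P. Coppola and S. Martini. Optimizing optimal reduction: a type inference algorithm for Elementary Affine Logic. arXiv:cs/0305011, 2003.

[CRdR03] P. Coppola and S. Ronchi Della Rocca. Principal typing in Elementary Affine Logic. In *Proceedings TLCA'03*, 2003.

[Gir98] J.-Y. Girard. Light linear logic. *Information and Computation*, 143:175–204, 1998.

[GMM98] S. Guerrini, S. Martini, and A. Masini. An analysis of (linear) exponentials based on extended sequents. *Logic Journal of the IGPL*, 6(5), 1998.

[PW78] M. S. Paterson and M. N. Wegman. Linear unification. *Journal of Computer and System Sciences*, 16(2), 1978.

[Tar72] R. Tarjan. Depth-first search and linear graph algorithms. *SIAM Journal on Computing*, 1(2), 1972.

[Wan87] M. Wand. A simple algorithm and proof for type inference. *Fundamenta Informaticae*, 10, 1987.

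APPENDIX

## A Two examples

**A typable term.** The example of [BT04] is the Church numeral $M=\lambda y.\lambda z.(y)(y)z$. Name its other compound subterms $p=(y)z$, $q=(y)p$ and $r=\lambda z.q$. The triples are
$$(y,z,p),\qquad (y,p,q),\qquad (r,z,q),\qquad (M,y,r).$$
The only class with more than one node is the leaf $\{z,p,q\}$, and $\mathcal C(M)$ is equivalent to
$$L(M)\le L(r)\le L(y)\le L(z),\qquad L(M)<L(y).$$
Here $L(r)\le L(y)$ is (S) for $z$, and the strict inequality is (C) for $y$. Put $i=L(M)$, $j=L(r)-L(M)$ and $k=L(y)-L(r)$. By $(*)$, the types of $M$ are exactly
$$!^{i}\big(\,!^{j+k}(A\multimap A)\multimap\ !^{j}(!^{k}A\multimap\ !^{k}A)\big),\qquad j+k\ge1,$$
with $A$ arbitrary. This agrees with the family obtained in [BT04] from 28 constraints.

**An untypable term.** Let $M=(g)r$, where
$$r=\lambda y.(h)s,\qquad s=\lambda x.((g)x)((x)y).$$
This term is simply typable: take $y:\alpha$, $x:X$, $g:X\to\beta\to\gamma$ and $h:(X\to\gamma)\to\beta$, where $X=\alpha\to\beta$. Since $g$ is applied to both $r$ and $x$, we have $r\sim x$. Condition (S) for $y$ in $s$ and condition (C) for $x$ give
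$$L(r)\le L(s)<L(x)=L(r).$$
So $M$ has no type in $EAL^\star$.
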